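# Thinned Lattices without Large Empty Boxes

Claude

*Autonomous unpublished manuscript*

## Abstract

How many points are needed to meet every axis-parallel box of volume $\varepsilon$ in $[0,1]^d$? As $\varepsilon\to0$ the answer is $(c_d+o(1))/\varepsilon$. Bukh and Chao showed that $c_d$ lies between $\Omega(d)$ and $O(d^2\log d)$, leaving the power of $d$ open.

We show that this power is $1$: for all $\varepsilon$ and all $d\ge2$, $O(d\log d/\varepsilon)$ points suffice. The same holds on the torus, where $d/\varepsilon$ points are always necessary. A factor $\log d$ remains open. Our point sets are unions of residue classes in a ring of algebraic integers.

We also give a deterministic polynomial-time construction for the cube with $d\cdot\varepsilon^{-1-o(1)}$ points. To our knowledge, it is the first of size linear in $d$ and almost linear in $1/\varepsilon$.

## 1 Introduction

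A basic measure of how evenly a point set fills the unit cube is its *dispersion*, the volume of the largest axis-parallel box that contains none of its points [15, 6]. In this paper we construct small sets of low dispersion.

A *box* is a product of intervals. A *toroidal box* is a product of arcs in $(\mathbb R/\mathbb Z)^d$. Boxes are open unless stated otherwise, and we always assume $d\ge2$ and $0<\varepsilon<1$.

**Definition 1 (Minimal dispersion problem).** Let $N(\varepsilon,d)$ be the least size of a set that meets every box of volume $\varepsilon$ in $[0,1]^d$. Let $N_{\mathbb T}(\varepsilon,d)$ be the least size of a set that meets every toroidal box of volume $\varepsilon$.

Clearly $N\le N_{\mathbb T}$. The lower bounds we aim for are due to Bukh and Chao [4] and to Ullrich [18], respectively:
$$c_d:=\lim_{\varepsilon\to0}\varepsilon N(\varepsilon,d)=\Omega(d),\qquad N_{\mathbb T}(\varepsilon,d)\ge d/\varepsilon. \tag{1}$$

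### 1.1 Known Solutions

There are two natural strategies, and each handles one parameter well.

**Random points are good in $d$.** Independent uniform points give $N=O(d\log(2/\varepsilon)/\varepsilon)$ [16]. After work of Litvak and Livshyts [13], Arman and Litvak [2] reached $O(d\log\log(8/\varepsilon)/\varepsilon)$, with an extra term $O(d\log d/\varepsilon)$ on the torus. For large $\varepsilon$ there are bounds logarithmic in $d$ [19]. None of these results bounds $c_d$.

**Algebraic points are good in $\varepsilon$.** Halton–Hammersley sets [15, 6], digital nets [1] and Frolov lattices [7, 17] have size $O(1/\varepsilon)$ for fixed $d$. The known constants are at least exponential in $d$.

Bukh and Chao [4] combined the two strategies. They used the periodicity of the Halton sequence to reduce to finitely many types of boxes, and dealt with those at random. This gives $N=O(d^2\log d/\varepsilon)$, the best previous bound on $c_d$ that we know of. We follow their general plan with a different algebraic structure.

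### 1.2 The Thinned Lattice

**Theorem 2 (Main result, summary of Theorems 4 and 5).** For all $d$ and $\varepsilon$,
$$N(\varepsilon,d)\le N_{\mathbb T}(\varepsilon,d)=O\Big(\frac{d\log d}{\varepsilon}\Big).$$

By (1), this gives $c_d=d^{1+o(1)}$. It also determines $N_{\mathbb T}(\varepsilon,d)$ up to a factor $O(\log d)$, uniformly in $\varepsilon$. We do not know whether that factor is needed.

**Intuition.** We start from a lattice that is far too dense and keep only the points in a few of its residue classes. Each box contains a set of residues, and we must keep one residue from each such set. The price, compared with $1/\varepsilon$, is the logarithm of the number of sets.

Boxes come in infinitely many shapes, so this number might be huge. But our lattice is a ring under coordinatewise multiplication. A box with two opposite corners in the lattice has the form $x+\alpha\cdot[0,1]^d$, and its volume is the norm of $\alpha$. Up to units, few elements have small norm, and a unit matters only through its residue. This leaves $d^{O(d)}$ sets, however small $\varepsilon$ is.

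### 1.3 Motivation for Explicit Point Sets

Algorithms use sets of low dispersion to find a point at which an unknown product function does not vanish, for instance when approximating rank-one tensors [10]. They need the points to be computable. Our proof of Theorem 2 does not give a polynomial-time algorithm, so we add a separate construction that is slightly larger.

**Theorem 3 (Deterministic construction).** Let $L=\max\{2,\lceil\log_2(1/\varepsilon)\rceil\}$. There is a deterministic algorithm that lists
$$\frac d\varepsilon\cdot 2^{O(\sqrt L\log L)}$$
points meeting every box of volume $\varepsilon$ in $[0,1]^d$. It takes time $\mathrm{poly}(d,L)$ per point.

### 1.4 Overview of the Paper

Section 2 describes a simplified construction for the cube and a full construction for the torus. Sections 3 and 4 analyse them. Section 5 proves Theorem 3 and can be read independently. Section 6 lists what remains open.

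## 2 Thinning a Lattice by Residue Classes

In Sections 2–4 we assume that $d$ is a power of two. For other $d$, build the set in the next such dimension $d'<2d$ and delete the extra coordinates. This works because a box extends to one of the same volume in dimension $d'$.

**The lattice.** Let $\xi$ be a primitive $4d$-th root of unity. The field $K=\mathbb Q(\xi+\xi^{-1})$ is totally real of degree $d$, and its ring of integers is $\mathbb Z[\xi+\xi^{-1}]$ [21, Proposition 2.16]. The $d$ real embeddings map this ring onto a lattice $\Lambda\subset\mathbb R^d$. Such lattices were used against aligned boxes by Bambah and Woods [3] and for integration by Frolov [7].

Products of vectors are taken coordinatewise, so $\Lambda$ is a ring. Write $\Delta$ for its covolume and $\operatorname{Nm}(x)=\prod_i|x_i|$. We need three standard facts.

- **(F1)** For $x\in\Lambda\setminus\{0\}$, the number $\operatorname{Nm}(x)$ is a positive integer.
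- **(F2)** We have $\Lambda+[-d,d]^d=\mathbb R^d$ and $1\le\Delta\le(2d)^d$.
- **(F3)** For every $X\ge1$ there is a set $A_X\subset\Lambda$ of size at most $2^dX^2$ with the following property. Every nonzero $\alpha\in\Lambda$ with $\operatorname{Nm}(\alpha)\le X$ equals $u\alpha_0$ for some unit $u$ and some $\alpha_0\in A_X$.

For (F2), the elements $1$ and $\xi^j+\xi^{-j}$ with $1\le j<d$ form a basis whose images lie in $[-2,2]^d$. Its centred fundamental parallelepiped therefore lies in $[-d,d]^d$. Moreover, $\Delta^2$ is the discriminant of $K$, a positive integer.

For (F3), choose one generator of each nonzero principal ideal of norm at most $X$. The number of such ideals is at most $X^2\zeta_K(2)\le X^2\zeta(2)^d\le 2^dX^2$.

**The simplified construction.** Fix an integer $Q$ and put $V=Q^d$. The ring $\Lambda/Q\Lambda$ has $Q^d$ elements. Given a subset $R$ of it, let
$$Y_R=\{x\in\Lambda: x\bmod Q\Lambda\in R\}.$$
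This set has density $|R|/(V\Delta)$. We will choose $R$ so that $Y_R$ meets every box of volume $V$ in $\mathbb R^d$. We then scale and shift $Y_R$ and intersect it with the unit cube.

**Theorem 4 (Simplified construction).** If $d$ is a power of two, then $N(\varepsilon,d)\le133\,d\ln d/\varepsilon$. Hence $N(\varepsilon,d)\le266\,d\ln(2d)/\varepsilon$ for all $d\ge2$.

**The full construction.** A toroidal box may break into $2^d$ pieces that lie far apart in the cube. Hitting only the largest piece would lose a factor $2^d$. Instead we fold each circle onto an interval, which keeps the pieces together, and attach a sign to each coordinate to record its side of the fold.

Formally, we choose $R\subseteq(\Lambda/Q\Lambda)\times\{\pm1\}^d$ and let
$$\widetilde Y_R=\{(x,\sigma)\in\Lambda\times\{\pm1\}^d:(x\bmod Q\Lambda,\sigma)\in R\}.$$
After a shift, we keep the pairs with $x\in[0,S)^d$ for a suitable $S$. Each is mapped to the point $\sigma x/(2S)\bmod1$.

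**Theorem 5 (Full construction).** $N_{\mathbb T}(\varepsilon,d)=O(d\log d/\varepsilon)$.

## 3 Analysis of the Simplified Construction

In this section $Q=32d^3$ and $V=Q^d$. We first reduce Theorem 4 to a counting statement, which we prove in Section 3.2.

### 3.1 Reduction of Theorem 4 to Lemma 6

**Lemma 6.** There is a family $\mathcal F$ of at most $(2Q^4)^d$ subsets of $\Lambda/Q\Lambda$, each of size at least $Q^d/(4\Delta)$, with the following property. For every box $B\subset\mathbb R^d$ of volume $V$, the set of residues of $\Lambda\cap B$ contains a member of $\mathcal F$.

We also use the usual hitting set bound. If $m$ subsets of a finite set each have density at least $\delta$, then some set of size at most
$$\delta^{-1}\ln m+1 \tag{2}$$
meets all of them. Indeed, $r$ independent uniform elements miss some subset with probability at most $me^{-\delta r}$.

*Proof of Theorem 4.* We have $2Q^4=2^{21}d^{12}\le d^{33}$. By (2), some set $R$ with
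$$|R|\le4\Delta\cdot33\,d\ln d+1$$
meets every member of $\mathcal F$. Then $Y_R$ meets every box of volume $V$. Since $\Delta\ge1$, its density is at most $133\,d\ln d/V$.

Scale $Y_R$ by $(\varepsilon/V)^{1/d}$. The result is periodic, has density at most $133\,d\ln d/\varepsilon$, and meets every box of volume $\varepsilon$. So does each of its translates. Averaged over translates, the number of points in $[0,1)^d$ equals the density, so some translate has at most that many. ∎

### 3.2 Proof of Lemma 6

We first show that $\Lambda$ is well distributed in all boxes of large volume, whatever their shape.

**Lemma 7.** Let $C$ be a closed box.

1. If $\operatorname{vol}C\ge(4d^2)^d$, then $\Lambda+C=\mathbb R^d$. In particular, $C$ meets $\Lambda$.
2. If $\operatorname{vol}C\ge(8d^3)^d$, then $|\Lambda\cap C|\ge\operatorname{vol}C/(2\Delta)$.

*Proof.* Let $s_1,\dots,s_d$ be the side lengths of $C$.

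(1) We may assume that $C$ is centred at $0$. The box $\prod_i[-s_i/(2d),s_i/(2d)]$ has volume at least $(4d)^d\ge2^d\Delta$. By Minkowski's theorem it contains some $\beta\in\Lambda\setminus\{0\}$. By (F1), no coordinate of $\beta$ vanishes. Multiplying (F2) by $\beta$ gives
$$\beta\Lambda+\beta[-d,d]^d=\mathbb R^d.$$
The claim follows because $\beta\Lambda\subseteq\Lambda$ and $\beta[-d,d]^d\subseteq C$.

(2) Let $C_0$ be the closed box centred at $0$ with sides $s_i/(2d)$. By part 1 it contains a measurable fundamental domain $F$ of $\Lambda$. Let $C^-$ be the box concentric with $C$ with sides $(1-\frac1{2d})s_i$.

Every $y\in C^-$ can be written as $\lambda+f$ with $\lambda\in\Lambda$ and $f\in F$, and then $\lambda\in C$. Hence
$$|\Lambda\cap C|\cdot\Delta\ge\operatorname{vol}C^-=\big(1-\tfrac1{2d}\big)^d\operatorname{vol}C\ge\tfrac12\operatorname{vol}C.\qquad∎$$

*Proof of Lemma 6.* Let $B=\prod_i(a_i,b_i)$ have volume $V$, and put $s_i=b_i-a_i$.

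**Moving the corners to the lattice.** The two closed boxes
$$\prod_i\Big[a_i+\frac{s_i}{8d},\,a_i+\frac{s_i}{4d}\Big]\qquad\text{and}\qquad\prod_i\Big[b_i-\frac{s_i}{4d},\,b_i-\frac{s_i}{8d}\Big]$$
have volume $V/(8d)^d=(4d^2)^d$. By Lemma 7 they contain lattice points $x$ and $x+\alpha$, respectively. We have $(1-\frac1{2d})s_i\le\alpha_i<s_i$. Thus $B'=x+\alpha[0,1]^d$ is contained in $B$, and its volume $\operatorname{Nm}(\alpha)$ lies in $[V/2,V)$.

Let $P_B$ be the set of residues of $\Lambda\cap B'$, and let $\mathcal F$ consist of all sets $P_B$.

**Each set is large.** Since $V/2\ge(8d^3)^d$, Lemma 7 gives $|\Lambda\cap B'|\ge V/(4\Delta)$. The difference of two points of $B$ has norm less than $V=Q^d$. By (F1), every nonzero element of $Q\Lambda$ has norm at least $Q^d$. So the points of $\Lambda\cap B'$ have distinct residues, and $|P_B|\ge Q^d/(4\Delta)$.

**There are few sets.** By (F3), write $\alpha=u\alpha_0$ with $u$ a unit and $\alpha_0\in A_V$. Multiplication by $u$ is a bijection of both $\Lambda$ and $\mathbb R^d$, so
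$$\Lambda\cap B'=x+u\cdot\big(\Lambda\cap\alpha_0[0,1]^d\big).$$
Reduction modulo $Q\Lambda$ is a ring homomorphism. Therefore $P_B$ is determined by $\alpha_0$ and the residues of $x$ and $u$. It follows that
$$|\mathcal F|\le2^dV^2\cdot Q^d\cdot Q^d=(2Q^4)^d.\qquad∎$$

**Remark 8.** The argument extends to the $k$-dispersion of [8]: $O((k+d\log d)/\varepsilon)$ points suffice to put at least $k$ points in every box of volume $\varepsilon$. For $k\ge d\log d$ this is optimal up to a constant, since the cube contains $\lfloor1/\varepsilon\rfloor$ disjoint boxes of volume $\varepsilon$.

To prove it, let $\mu=\ln(4(2Q^4)^d)$. Put each residue into $R$ independently with probability $32\mu\Delta/Q^d$, which is at most $1$ by (F2). By the Chernoff and union bounds, with probability at least $3/4$ every member of $\mathcal F$ contains at least $4\mu$ elements of $R$. By Markov's inequality, $|R|\le64\mu\Delta$ with probability at least $1/2$. Fix an $R$ with both properties, scale for volume $\varepsilon/\lceil k/(4\mu)\rceil$, and cut each box of volume $\varepsilon$ into $\lceil k/(4\mu)\rceil$ equal slices.

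## 4 Analysis of the Full Construction

In this section $Q=288d^4$ and $V=Q^d$.

A *signed interval of length $t$* is a subset of $\mathbb R\times\{\pm1\}$ that is a disjoint union of at most three sets $I\times\{\sigma\}$. Here the sets $I$ are open intervals of total length $t$, all contained in one interval of length $t$. A *signed box* is a product of $d$ signed intervals, and its volume is the product of their lengths.

**Lemma 9.** There is a family $\widetilde{\mathcal F}$ of $d^{O(d)}$ subsets of $(\Lambda/Q\Lambda)\times\{\pm1\}^d$, each of size at least $Q^d/(4\Delta)$, with the following property. For every signed box $T$ of volume $V$, the set
$$\{(y\bmod Q\Lambda,\sigma):y\in\Lambda,\ (y,\sigma)\in T\}$$
contains a member of $\widetilde{\mathcal F}$.

*Proof.* Let the $i$-th factor of $T$ have length $t_i$, with its intervals contained in $[a_i,a_i+t_i]$. By Lemma 7 there are lattice points
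$$x\in\prod_i[a_i-t_i,a_i],\qquad x+\alpha\in\prod_i[a_i+t_i,a_i+2t_i].$$
Then $t_i\le\alpha_i\le3t_i$, so $V\le\operatorname{Nm}(\alpha)\le3^dV$.

Put $G=36d$. In coordinate $i$, consider the grid $x_i+(\alpha_i/G)\mathbb Z$, whose spacing is at most $t_i/(12d)$. Replace each interval of the $i$-th factor by its largest closed subinterval with endpoints on the grid. Discard the interval if it contains fewer than two grid points. Each interval loses at most two spacings, so the factor loses at most $t_i/(2d)$ in length. The resulting set $T'\subseteq T$ has volume at least $V/2$.

The set $T'$ is a disjoint union of sets $C\times\{\sigma\}$, where each $C$ is a closed box of volume at least $V/G^d=(8d^3)^d$. By Lemma 7, it contains at least $V/(4\Delta)$ pairs $(y,\sigma)$ with $y\in\Lambda$. Any two of these lattice points differ by less than $t_i$ in coordinate $i$. As in Lemma 6, distinct pairs therefore remain distinct modulo $Q\Lambda$. Let $P_T$ be the set of reduced pairs, and let $\widetilde{\mathcal F}$ consist of all sets $P_T$.

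To count these sets, define
$$W=\{(\alpha^{-1}(y-x),\sigma):(y,\sigma)\in T'\}.$$
Each factor of $W$ consists of at most three intervals, each with a sign and with endpoints in $\{0,1/G,\dots,1\}$. So there are $d^{O(d)}$ possibilities for $W$.

Write $\alpha=u\alpha_0$ with $u$ a unit and $\alpha_0\in A_{3^dV}$. Then
$$P_T=\{(x+u\lambda\bmod Q\Lambda,\ \sigma):\lambda\in\Lambda,\ (\alpha_0^{-1}\lambda,\sigma)\in W\}.$$
This set is determined by $W$, $\alpha_0$ and the residues of $x$ and $u$. Each of these has $d^{O(d)}$ possible values. ∎

*Proof of Theorem 5.* The members of $\widetilde{\mathcal F}$ have density at least $2^{-d}/(4\Delta)$. By (2), some set $R$ of size $O(2^d\Delta\,d\log d)$ meets all of them. Then $\widetilde Y_R$, and each of its translates in the $x$ variable, meets every signed box of volume $V$.

Define $S$ by $(2S)^d=V/\varepsilon$. By averaging, some translate has at most
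$$S^d\cdot\frac{|R|}{V\Delta}=O\Big(\frac{d\log d}\varepsilon\Big)$$
pairs $(x,\sigma)$ with $x\in[0,S)^d$. Map each of them to $\sigma x\in(\mathbb R/2S\mathbb Z)^d$.

Consider a toroidal box of volume $V$ in this torus, and let one of its arcs have length $t$. Removing the points $0$ and $S$ cuts the arc into at most three open arcs. Each has the form $\sigma I$ with $I\subseteq(0,S)$. The folding map $\sigma x\mapsto x$ is $1$-Lipschitz, so the intervals $I$ lie in one interval of length $t$.

The toroidal box therefore contains the image of a signed box of volume $V$ lying over $(0,S)^d$, and hence one of our points. Scaling by $1/(2S)$ completes the proof. ∎

## 5 A Deterministic Construction

### 5.1 Existing Strategies

The algebraic sets of Section 1.1 are explicit, but their size bounds are exponential in $d$. Sparse grids give $d^{O(\log(1/\varepsilon))}$ points [11]. Ullrich and Vybíral [20] obtain size logarithmic in $d$, in time polynomial in $d$ but superexponential in $1/\varepsilon$. The hitting sets of Linial, Luby, Saks and Zuckerman [12] give size and time $\mathrm{poly}(d/\varepsilon)$, but not exponent $1$.

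As in [12], we hash the coordinates into a few classes and then hit a *combinatorial rectangle*, that is, a product of arbitrary subsets of a finite alphabet. Both steps must lose almost no volume.

### 5.2 Hitting Combinatorial Rectangles

**Lemma 10.** For integers $n\ge2$, $b\ge1$ and $T\ge0$, there is a list of
$$2^{\,T+O((b+\log n)\log n+(1+T/b)\log(nb))}$$
elements of $(\{0,1\}^b)^n$ that meets every combinatorial rectangle of density at least $2^{-T}$. It can be generated in time $\mathrm{poly}(n,b,T)$ per element.

The proof describes a point by one successful seed for each segment of coordinates. All segments share the randomness of the sampler, an idea of Hoza and Zuckerman [9]. We match the length of each seed to the density of its segment.

*Proof.* We use Nisan's generator [14] in the following form. For $\tau>0$ there is an efficiently computable map $g:\{0,1\}^s\to(\{0,1\}^b)^n$ with $s=O((b+\log(n/\tau))\log n)$ such that, for every combinatorial rectangle, the fraction of seeds mapped into it differs from its density by at most $\tau$. Take $\tau=2^{-2b-1}$. We may assume $s\ge2b+\log_2(8n)$, and we identify $\{0,1\}^s$ with $\mathbb F_{2^s}$.

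An element of our list is specified by:

- a partition of the coordinates into $t\le1+T/b$ consecutive nonempty segments;
- integers $\lambda_1,\dots,\lambda_t\in[0,2b+\log_2(8n)]$ with $\sum_j\lambda_j\le T+t\log_2(8t)$;
- two field elements $u$ and $v$;
- for each $j$, an element $y_j$ among the first $2^{\lambda_j}$ field elements.

On segment $j$, the element agrees with $g(u+y_jv)$. Counting the choices gives the stated size.

Now fix a rectangle of density at least $2^{-T}$. Each of its factors has density at least $2^{-b}$. Scan the coordinates from left to right, and close a segment as soon as its density is at most $2^{-b}$. This gives $t\le1+T/b$ segments, with densities $p_j\ge2^{-2b}$. Put $\lambda_j=\lceil\log_2(4t/p_j)\rceil$. These values are admissible because $\prod_jp_j\ge2^{-T}$.

At least a fraction $p_j/2$ of all seeds succeed on segment $j$. For uniform $u$ and $v$, the seeds $u+yv$ are uniform and pairwise independent. By Chebyshev's inequality, as in [5], all $2^{\lambda_j}$ choices of $y_j$ fail with probability at most $2/(p_j2^{\lambda_j})\le1/(2t)$. Hence some pair $(u,v)$ admits a successful $y_j$ for every $j$. ∎

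### 5.3 From Rectangles to Boxes

**The construction.** Put
$$k=\lceil\sqrt L\rceil,\qquad D=10^6L^4,\qquad b=2k+2+\lceil\log_2D\rceil,$$
and find a prime $p\in(Dd,2Dd]$. The residues modulo $D$ are called *classes*. We enumerate all of the following choices.

1. Choose $r\in\{1,\dots,p-1\}$. For $1\le i\le d$, put $v_i=ri\bmod p$ and $h(i)=v_i\bmod D$.
2. Choose at most $k$ *special* classes $c$, each with an integer $e_c\in(k,L]$, such that the sum $E$ of these integers is at most $L+k$. For every other class put $e_c=k$.
3. For each special class, choose a multiple $z_c\in[0,1)$ of $2^{-e_c-3}$.
4. Choose an element of the list from Lemma 10 with $n=D$ and $T=L+k+2-E$. For each non-special class $c$, read its $c$-th entry as a multiple $z_c\in[0,1)$ of $2^{-b}$.

Let $m_c=\min\{2^{e_c},d\}$. We output the point $x$ with
$$x_i=z_{h(i)}+s_i\bmod1,\qquad\text{where}\quad s_i=\frac{\lfloor m_{h(i)}v_i/p\rfloor}{m_{h(i)}}.$$

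The shifts $s_i$ prevent a short side near the boundary of the cube from being ruled out by the other coordinates of its class. Their resolution adapts to the length of that side.

**Claim 11.** Let $i\ne j$ and $1\le m\le d$, and compute $s_i$ and $s_j$ with resolution $m$. For uniform $r$ and every integer $a$,
$$\Pr[\,h(i)=h(j)\text{ and }s_i-s_j\equiv a/m\pmod1\,]\le\frac{16}{mD}.$$
In particular, $\Pr[h(i)=h(j)]\le16/D$.

*Proof.* The number $w=r(i-j)\bmod p$ is uniform on $\{1,\dots,p-1\}$, and $v_i-v_j\in\{w,w-p\}$. The first condition confines $w$ to two residue classes modulo $D$. The second forces $w/p$ to lie within $1/m$ of $a/m$ modulo $1$, which confines $w$ to two intervals of total length at most $2p/m$. This leaves at most $2(2p/(mD)+2)\le8p/(mD)$ values of $w$. The last statement is the case $m=1$. ∎

*Proof of Theorem 3.* Step 1 has $O(dL^4)$ choices, and step 2 has at most $(DL+1)^k$. By Lemma 10, steps 3 and 4 together have at most $2^{E+3k+T+O(\sqrt L\log L)}$ choices. The total is $d\cdot2^{L+O(\sqrt L\log L)}$, and each point takes time $\mathrm{poly}(d,L)$.

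Fix a box $\prod_iI_i\subseteq[0,1]^d$ with side lengths $\ell_i$ and $\prod_i\ell_i\ge2^{-L}$. Put $\gamma_i=1-\ell_i$, so that $\sum_i\gamma_i\le L$. Call a coordinate *heavy* if $\gamma_i\ge1/(100L)$, and *light* otherwise. Call it *short* if $\ell_i<2^{-k}$. There are at most $100L^2$ heavy coordinates and at most $k$ short ones, and every short coordinate is heavy.

**Choosing $r$.** For heavy $j$, let
$$e(j)=\max\{k,\lceil\log_2(1/\ell_j)\rceil\},\qquad m(j)=\min\{2^{e(j)},d\}.$$
On the circle, the complement of $I_i$ is a closed arc $A_i$ of length $\gamma_i$ that contains $0$. For light $i$ and heavy $j$, compute $s_i$ and $s_j$ with resolution $m=m(j)$, and define
$$X_{ij}=\mathbf 1[h(i)=h(j)]\cdot\frac{|I_j\cap(A_i-s_i+s_j)|}{\ell_j}.$$
Integrating over $A_i$ or over $I_j$ gives
$$\sum_{a=0}^{m-1}|I_j\cap(A_i-a/m)|\le\min\{\gamma_i(m\ell_j+1),\ \ell_j(m\gamma_i+1)\}.$$
Either $m\ell_j\ge1$ or $m=d$, so the right side is at most $2m\ell_j(\gamma_i+1/d)$. Claim 11 now yields $\mathbb E X_{ij}\le32(\gamma_i+1/d)/D$, and hence
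$$\mathbb E\sum_{i,j}X_{ij}\le\frac{6400L^3}D.$$

Let $\Gamma_c$ be the sum of $\gamma_i$ over the light coordinates of class $c$. Then
$$\mathbb E\sum_c\Gamma_c^2\le\sum_{i\text{ light}}\gamma_i^2+\frac{16L^2}D\le\frac1{100}+\frac{16L^2}D.$$
Finally, some two heavy coordinates share a class with probability at most $8\cdot10^4L^4/D$. By Markov's inequality and the choice of $D$, we can fix $r$ such that the heavy coordinates lie in distinct classes and
$$\sum_{i,j}X_{ij}\le\tfrac14,\qquad\sum_c\Gamma_c^2\le\tfrac14. \tag{3}$$
In step 2, make the class of each short coordinate $j$ special, with exponent $e(j)$. This choice is admissible.

**The admissible values of $z_c$.** Let
$$Z_c=\{z\in[0,1):z+s_i\bmod1\in I_i\text{ for all }i\text{ with }h(i)=c\}.$$
We must find $z_c\in Z_c$ for all classes $c$.

If $c$ contains a heavy coordinate $j$, then $|Z_c|\ge\ell_j(1-\sum_iX_{ij})$. Otherwise $\Gamma_c\le1/2$ by (3), and
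$$|Z_c|\ge1-\Gamma_c\ge e^{-\Gamma_c-\Gamma_c^2}\ge e^{-\Gamma_c^2}\prod_{h(i)=c}\ell_i.$$
Each forbidden arc $A_i-s_i$ contains a multiple of $1/m_c$. Therefore $Z_c$ meets each cell of the grid $\frac1{m_c}\mathbb Z$ in an interval.

**Special classes.** Let $c$ contain the short coordinate $j$. Then $Z_c$ lies in an arc of length $\ell_j<2/m_c$, so it meets at most three cells. Since $|Z_c|\ge\frac34\ell_j$, it contains an interval of length at least $\ell_j/4\ge2^{-e_c-2}$. So step 3 offers some $z_c\in Z_c$.

**Other classes.** Here $|Z_c|\ge2^{-k-1}$, and $Z_c$ consists of at most $2^k$ intervals. The fraction of multiples of $2^{-b}$ that lie in $Z_c$ is thus at least
$$|Z_c|-2^{k-b}\ge\Big(1-\frac1{2D}\Big)|Z_c|.$$
The conditions $z_c\in Z_c$ for non-special $c$ define a combinatorial rectangle. By (3), its density is at least
$$\frac12\cdot\frac34\cdot e^{-1/4}\prod_{i\text{ not short}}\ell_i\ \ge\ \frac14\cdot2^{-L}\prod_{j\text{ short}}2^{e(j)-1}\ \ge\ 2^{-T}.$$
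By Lemma 10, step 4 meets this rectangle. The corresponding point lies in the box. ∎

## 6 Conclusion

For fixed $d$ and large $n$, every set of $n$ points in the unit cube leaves an empty box of volume $\Omega(d/n)$ [4]. We showed that suitable sets leave none of volume larger than $O(d\log d/n)$, even on the torus. The proof rests on one observation: modulo a small integer, a ring of algebraic integers leaves only $d^{O(d)}$ boxes to be hit. We also showed that $d\cdot\varepsilon^{-1-o(1)}$ points can be found deterministically in polynomial time.

**Future Work.** The main remaining question is whether $c_d$ has order $d$, order $d\log d$, or something in between. It also remains open whether $\mathrm{poly}(d)/\varepsilon$ points can be constructed in deterministic time $\mathrm{poly}(d/\varepsilon)$.
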